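\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\diag}{\operatorname{diag}}

\title[Infinitely many sporadic complex simplicial arrangements]{Infinitely many sporadic simplicial arrangements of complex lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct an infinite family of simplicial line arrangements in the complex projective plane in which no point lies on more than five lines. Infinitely many of them have only double, triple, and quadruple points. Simpliciality is meant in the sense of Cuntz and Geis, as equality in Melchior's inequality. The normals of the lines form a torsion coset on the Fermat cubic, together with the three coordinate points. The family disproves the conjecture of Cuntz and Geis that there are only finitely many sporadic simplicial arrangements over $\C$. We also prove a converse. Among large arrangements whose normals lie almost entirely on a cubic, or on a curve of bounded degree containing no line, the simplicial ones are the members of the known families and of the new one. The finiteness problem over $\R$ remains open.
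\end{abstract}
\maketitle

\section{Introduction}

Let $\A$ be a finite arrangement of lines in a projective plane, not all through one point, and let $t_r$ be the number of points on exactly $r$ of its lines. Its \emph{defect} is
\[
 \Delta(\A)=t_2-3-\sum_{r\ge4}(r-3)t_r .
\]
Over $\R$, Melchior~\cite{Mel41} showed that $\Delta\ge0$, with equality exactly when all chambers are triangles. Following Cuntz and Geis~\cite[Section~2]{CG15}, we call an arrangement over any field \emph{simplicial} if $\Delta=0$. Four infinite families are known over $\C$. Three are real: the near-pencils, the arrangements $\A(2m,1)$ of sides and axes of a regular $m$-gon, and the arrangements $\A(4m+1,1)$ consisting of $\A(4m,1)$ and the line at infinity. The fourth consists of the reflection arrangements
\[
 xyz(x^m-y^m)(y^m-z^m)(z^m-x^m)=0
\]
of the groups $G(m,1,3)$. A simplicial arrangement is \emph{sporadic} if its intersection lattice occurs in none of these families.

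The main problem of the subject is whether the sporadic arrangements are finite in number. Those in Gr\"unbaum's catalogue of real examples~\cite{Gru09} have at most $37$ lines. Silva~\cite{Sil26} recently found one with $51$ lines, and left open whether any bound holds. Panov and Tahar~\cite{PT24} proved finiteness for real arrangements with linearly many double points. They used the structure theorem of Green and Tao~\cite{GT13} to place most of the normals on a cubic curve, and showed that this cubic must be reducible. Over $\C$, Cuntz and Geis found about thirty further examples by computer. They conjectured that the number of lines of a sporadic simplicial arrangement in $\PP^2(\C)$ is nevertheless bounded~\cite[Conjecture~1.6]{CG15}.

We show that no such bound exists, by using an irreducible cubic. Set
\[
 \omega=e^{2\pi i/3},\qquad \lambda=1-\omega,\qquad
 E=\{x^3+y^3+z^3=0\},
\]
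and let $e_1,e_2,e_3$ be the coordinate points of $\PP^2(\C)$. Give $E$ the group law with origin $(0:1:-1)$. It is a $\Z[\omega]$-module, with $\omega$ acting by $(x:y:z)\mapsto(\omega x:y:z)$, and we write $E[\alpha]$ for the kernel of $\alpha\in\Z[\omega]$. We identify the line $ax+by+cz=0$ with its normal $(a:b:c)$. An arrangement thus becomes a finite point set, and $t_r$ counts the lines containing exactly $r$ of its points.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a nonzero multiple of $\lambda$ in $\Z[\omega]$, let $\tau\in E[\lambda]$, and put $N=|\alpha|^2$. The arrangement with normals
\[
 \cE(\alpha,\tau)=\{p\in E:\alpha p=\tau\}\ \cup\ \{e_1,e_2,e_3\}
\]
has $N+3$ lines and is simplicial. It has $t_r=0$ for $r\ge6$, and
\[
 (t_2,t_3,t_4,t_5)=\Bigl(N+3-h,\ \frac{N(N-9)}6+3h,\ N-3h,\ h\Bigr),
\]
where $h=1$ if $3\nmid\alpha$, while for $3\mid\alpha$ we have $h=3$ if $\tau=0$ and $h=0$ otherwise. Its central characteristic polynomial is
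\[
 \chi(T)=(T-1)\Bigl(T^2-(N+2)T+\frac{N^2}3+1\Bigr).
\]
It is sporadic for $N\ge12$, and it is not free for $N>12$.
\end{theorem}

For example, $\alpha=3k$ and $\tau\ne0$ give $9k^2+3$ lines with multiplicities at most four. The case $k=1$ is the Hesse arrangement.

Our second result shows that no other family is missing among arrangements that lie close to a cubic. It also determines when Melchior's inequality fails for them.

\begin{theorem}\label{thm:class}
For every $d\ge3$ there are $\epsilon>0$ and $n_0$ with the following property. Let $\A$ be an arrangement of $n\ge n_0$ lines in $\PP^2(\C)$, not all through one point. Suppose that all but $\epsilon n$ of its normals lie on a curve of degree at most three, or on a curve of degree at most $d$ containing no line. Then the following hold, up to a projective transformation.
\begin{enumerate}
\item If $\Delta(\A)=0$, then $\A$ is a near-pencil, $\A(2m,1)$, $\A(4m+1,1)$, the arrangement of $G(m,1,3)$, or $\cE(\alpha,\tau)$.
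\item If $\Delta(\A)<0$, then $\A$ differs in at most two lines from $(x^m-y^m)(y^m-z^m)(z^m-x^m)=0$.
\end{enumerate}
\end{theorem}

Finite cosets on cubics are the classical source of configurations with many collinear triples~\cite{BGS74}. The new step is to add three points, each of which removes about a third of the defect of the coset. Section~\ref{sec:construction} describes the cosets, and Section~\ref{sec:incidences} proves Theorem~\ref{thm:main} by listing all incidences. Section~\ref{sec:why} explains why the Fermat cubic is forced, and Section~\ref{sec:class} proves Theorem~\ref{thm:class}. Section~\ref{sec:examples} compares the smallest members with known arrangements and shows that a simplicial complex line arrangement need not be $K(\pi,1)$.

\section{The construction}\label{sec:construction}

The curve $E$ is preserved by
\[
 \sigma_1=\diag(\omega,1,1),\qquad
 \sigma_2=\diag(1,\omega,1),\qquad
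 \sigma_3=\diag(1,1,\omega).
\]
The fixed points of $\sigma_i$ on $E$ are the three points at which the $i$th coordinate vanishes. Denote this set by $F_i$. On the line joining $e_1$ to $(0:y:z)$, the equation of $E$ reads $x^3=-y^3-z^3$. By symmetry,
\begin{equation}\label{eq:orbit}
 \text{every line through $e_i$ meets $E$ in exactly one orbit of $\sigma_i$.}
\end{equation}
In particular, each point of $F_i$ is a flex whose tangent passes through $e_i$. The origin is one of these flexes. Hence three points of $E$, counted with multiplicity, form a line section exactly when their sum is zero, and $F_1\cup F_2\cup F_3=E[3]$.

The map $\sigma_1$ fixes the origin, so it is a group automorphism, and $1+\sigma_1+\sigma_1^2=0$ by~\eqref{eq:orbit}. This gives the module structure used in the introduction, with $F_1=E[\lambda]$. Since $\Z[\omega]$ is a principal ideal domain, $E$ is isomorphic to $\C/\Z[\omega]$ as a module. Thus every nonzero $\alpha$ acts surjectively with a kernel of order $|\alpha|^2$, and every finite submodule of $E$ is such a kernel.

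For $i=2,3$, the matrix $\sigma_i\sigma_1^{-1}$ has distinct eigenvalues. It fixes only the coordinate points, which are not on $E$, so it acts on $E$ as a nontrivial translation. It also preserves each $F_j$. Therefore
\begin{equation}\label{eq:sigma}
 \sigma_i(p)=\omega p+\tau_i,\qquad \tau_1=0,\qquad \tau_2,\tau_3\in E[\lambda]\setminus\{0\},
\end{equation}
and $F_1,F_2,F_3$ are the cosets of $E[\lambda]$ in $E[3]$.

Call a coset $Z$ of a finite subgroup \emph{closed} if $-p-q\in Z$ for all $p,q\in Z$. For $\alpha$ and $\tau$ as in Theorem~\ref{thm:main}, write
\[
 Z(\alpha,\tau)=\{p\in E:\alpha p=\tau\}.
\]

\begin{lemma}\label{lem:cosets}
The closed cosets in $E$ that are invariant under $\sigma_1,\sigma_2,\sigma_3$ are exactly the sets $Z(\alpha,\tau)$. Such a set has $N$ points. It contains $h$ of the sets $F_i$ and is disjoint from the others.
\end{lemma}

\begin{proof}
The set $Z(\alpha,\tau)$ is a coset of $E[\alpha]$, so it has $N$ points. If $p$ and $q$ belong to it, then
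\[
 \alpha(-p-q)=-2\tau=\tau,\qquad \alpha(\omega p+\tau_i)=\omega\tau=\tau .
\]
It is therefore closed and invariant.

Conversely, let $Z$ be an invariant coset of a finite subgroup $H$. By~\eqref{eq:sigma}, $H$ is a submodule containing $E[\lambda]$, so $H=E[\alpha]$ with $\lambda\mid\alpha$. Multiplication by $\alpha$ sends $Z$ to a single point $\tau$. Invariance under $\sigma_1$ gives $\omega\tau=\tau$, that is, $\tau\in E[\lambda]$.

Finally, $\lambda$ is a prime of $\Z[\omega]$ with $\lambda^2=-3\omega$. If $3\mid\alpha$, then $\alpha$ kills $E[3]$. Otherwise $\alpha$ maps $E[3]$ onto $E[\lambda]$ with fibres $F_1,F_2,F_3$. This gives the stated values of $h$.
\end{proof}

\section{Incidences and proof of simpliciality}\label{sec:incidences}

\begin{proposition}\label{prop:table}
Put $Z=Z(\alpha,\tau)$. The lines containing at least two points of $\cE(\alpha,\tau)$ are those listed in Table~\ref{tab:lines}. A line has profile $(a,b)$ if it contains $a$ coordinate points and $b$ points of $Z$.
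\end{proposition}

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{@{}lccc@{}}
\toprule
Line & Number & Multiplicity & Profile\\
\midrule
Coordinate line meeting $Z$ & $h$ & 5 & $(2,3)$\\
Coordinate line missing $Z$ & $3-h$ & 2 & $(2,0)$\\
Tangent at a flex in $Z$ & $3h$ & 2 & $(1,1)$\\
Line spanned by a $\sigma_i$-orbit in $Z\setminus E[3]$ & $N-3h$ & 4 & $(1,3)$\\
Tangent at a point of $Z\setminus E[3]$ & $N-3h$ & 2 & $(0,2)$\\
Any other line through two points of $Z$ & $N(N-9)/6+3h$ & 3 & $(0,3)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The incidences of $\cE(\alpha,\tau)$. Each line listed is dual to an intersection point of the arrangement.}
\label{tab:lines}
\end{table}

\begin{proof}
A line through two coordinate points meets $E$ in one of the sets $F_i$. Lemma~\ref{lem:cosets} gives the first two rows.

Next take a line that meets $Z$ and contains $e_i$ but no other coordinate point. By~\eqref{eq:orbit} it meets $E$ in one orbit of $\sigma_i$, and this orbit lies in $Z$ by invariance. The orbits $F_j$ with $j\ne i$ span coordinate lines. So our orbit is either a single point of $F_i$ or three points of $Z\setminus E[3]$. Summing over $i$ gives $3h$ lines of the first kind and $3\cdot(N-3h)/3$ of the second.

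Since $Z$ is closed, a line through two of its points contains a third one unless it is tangent to $E$ at a point $p\in Z\setminus E[3]$. In that case it meets $E$ in exactly the two points $p$ and $-2p$, so it contains no $e_i$ by~\eqref{eq:orbit}. Distinct points $p$ give distinct tangents. This is the fifth row.

Every remaining line contains exactly three points. Their number $t_3$ follows by counting pairs:
\[
 3t_3=\binom{N+3}2-(N+3-h)-6(N-3h)-10h=\frac{N(N-9)}2+9h.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coordinate points are not collinear and do not lie on $E$, so the arrangement has rank three and $N+3$ lines. Proposition~\ref{prop:table} gives the numbers $t_r$, and
\[
 \Delta=(N+3-h)-3-(N-3h)-2h=0 .
\]
A member of one of the four known families with $n$ lines has a point of multiplicity greater than $n/3$. Our multiplicities are at most five, so $\cE(\alpha,\tau)$ is sporadic once $N+3\ge15$.

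The coefficient of $T$ in $\chi$ is $\sum(r-1)t_r=N^2/3+N+3$, and $\chi(1)=0$ gives the stated polynomial. Its quadratic factor has discriminant $N(12-N)/3$. For $N>12$ it has no real root, so the arrangement is not free by Terao's factorization theorem~\cite[Theorem~4.137]{OT92}.
\end{proof}

\begin{corollary}
There are infinitely many sporadic simplicial arrangements in $\PP^2(\C)$, even with all multiplicities at most four. In particular, \cite[Conjecture~1.6]{CG15} is false.
\end{corollary}

This does not decide the finiteness question for real arrangements. Indeed, our examples have no more double points than lines, so by~\cite[Theorem~1.5]{PT24} only finitely many of their lattices can be realized over $\R$.

\section{Why the Fermat cubic appears}\label{sec:why}

We first measure the effect of adding or deleting points. Counts of this kind are used in~\cite{GT13} for the number $t_2$. Extend the definition of $\Delta$ to all finite point sets, collinear or not. For a finite set $Z$ and a point $s$, put
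\[
 \delta_Z(s)=\Delta(Z\mathbin{\triangle}\{s\})-\Delta(Z),
\]
where $\triangle$ denotes symmetric difference. A line with $r\ge2$ points contributes $3-r$ to $\Delta+3$. Hence, if $u_r$ is the number of lines through $s$ with exactly $r$ points of $Z$, then
\begin{equation}\label{eq:delta}
 \delta_Z(s)=u_1-\sum_{r\ge2}u_r\quad(s\notin Z),\qquad
 \delta_Z(s)=-u_2+\sum_{r\ge3}u_r\quad(s\in Z).
\end{equation}

\begin{lemma}\label{lem:toggle}
If $S=P\mathbin{\triangle}Z$ has $k$ points, then
\[
 \Bigl|\Delta(P)-\Delta(Z)-\sum_{s\in S}\delta_Z(s)\Bigr|\le k(k-1).
\]
\end{lemma}

\begin{proof}
Pass from $Z$ to $P$ one point at a time. By~\eqref{eq:delta}, each line through the $j$th point $s$ contributes $-1$, $0$, or $1$ to the change at that step. This agrees with its contribution to $\delta_Z(s)$ unless the line contains one of the $j-1$ earlier points. The total error is at most $\sum_{j\le k}2(j-1)$.
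\end{proof}

We also need a uniform bound for torsion points on curves. It is due to Beukers and Smyth~\cite{BS02} for $\C^*$, and it is a special case of the theorem of Gao, Ge, and K\"uhne~\cite[Theorem~1.1]{GGK21} for elliptic curves.

\begin{theorem}\label{thm:torsion}
There is an absolute constant $B_0$ with the following property. Let $G$ be $\C^*$ or a complex elliptic curve. Let $D\subset G^2$ be an irreducible curve whose two projections to $G$ have degree at most two. If $D$ is not a translate of an algebraic subgroup, then it contains at most $B_0$ torsion points.
\end{theorem}

Now let $C$ be a smooth or nodal irreducible cubic. With a flex as origin, its smooth points form a group $G$, which is an elliptic curve or $\C^*$. Let $Z\subset G$ be a closed coset with $m$ points. It consists of torsion points, since $3p\in Z-Z$ for $p\in Z$. Its two-point lines are the tangents at those of its points that are not flexes, so
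\begin{equation}\label{eq:coset}
 \Delta(Z)\ge m-12 .
\end{equation}
In the terminology of Miura and Yoshihara~\cite{MY00}, a point $s\notin C$ is a \emph{Galois point} if projection from $s$ is a Galois cover of $\PP^1$. We call $s$ \emph{exceptional} if $C$ is smooth, $s$ is a Galois point, and the deck group preserves $Z$.

\begin{proposition}\label{prop:galois}
There is an absolute constant $B$ such that $\delta_Z(s)\ge-m/3-B$ for every exceptional point $s$, and $\delta_Z(s)\ge m/3-B$ for every other point $s\in\PP^2(\C)$. If $C$ is smooth and has a Galois point, then $C=E$ in suitable coordinates, and its Galois points are $e_1,e_2,e_3$.
\end{proposition}

\begin{proof}
A point $s\in Z$ lies on at most five two-point lines, namely the tangents at $s$ and at the solutions of $-2p=s$. Hence $\delta_Z(s)\ge m/2-8$. A point $s\in C\setminus Z$ lies on no line joining two points of $Z$, so $\delta_Z(s)=m$.

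Let $s\notin C$, and let $\pi:\widetilde C\to\PP^1$ be the projection from $s$, defined on the normalization of $C$. It has degree three and at most six ramification points. So $u_2\le6$, and $u_1+2u_2+3u_3=m$ gives
\begin{equation}\label{eq:off}
 \delta_Z(s)\ge m-4u_3-18 .
\end{equation}
As $u_3\le m/3$, this proves the bound for exceptional points. Let $D\subset\widetilde C^2$ be the closure of the set of pairs $(p,q)$ with $p\ne q$ and $\pi(p)=\pi(q)$. Both projections of $D$ have degree two. Each three-point line through $s$ gives its own torsion points on $D\cap G^2$. By Theorem~\ref{thm:torsion}, $u_3\le2B_0$ unless a component of $D\cap G^2$ is a translate of an algebraic subgroup. There are three cases.

Suppose that $\pi$ is not Galois. Its monodromy group is then $S_3$, and $D$ is irreducible. The local monodromies generate $S_3$ and have trivial product, so at least two of them are transpositions. Thus at least two fibres have the form $r+2p$ with $r\ne p$. Only one line through $s$ can contain the node, so we may choose such a fibre with $r\in G$. Since $\pi$ is injective near $r$, the only point of $D$ with first coordinate $r$ is $(r,p)$. If $D\cap G^2$ were a translate of a subgroup, its first projection would be a translate of an isogeny of degree two, and every fibre would have two points. Hence $u_3\le2B_0$.

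Suppose that $\pi$ is Galois and $C$ is nodal. The components of $D$ are the graphs of the two deck transformations of order three. If one of these graphs is a translate of a subgroup, the corresponding automorphism of $\widetilde C=\PP^1$ is $t\mapsto ct^{\pm1}$. Having order three, it is $t\mapsto ct$. Then $\{0\}$ and $\{\infty\}$ are distinct fibres of $\pi$, although both points lie over the node. This contradiction again gives $u_3\le2B_0$.

Suppose that $\pi$ is Galois, $C$ is smooth, and a generator $\sigma$ of the deck group does not preserve $Z$. The set $\sigma Z$ is a coset of a subgroup of order $m$. So $Z\cap\sigma Z$ is empty or a coset of a proper subgroup of $Z-Z$, and it has at most $m/2$ points. It contains every $\sigma$-orbit lying in $Z$, whence $u_3\le m/6$. In all three cases~\eqref{eq:off} gives the required bound.

For the last assertion, place a Galois point of the smooth cubic $C$ at $e_1$ and complete the cube, so that $C$ is given by $x^3+Q(y,z)x+R(y,z)=0$. By the Riemann--Hurwitz formula, the cyclic cover $\pi$ has three totally ramified fibres. Both $Q$ and $R$ vanish at the corresponding points of $\PP^1$. Hence $Q=0$, and a change of the variables $y,z$ makes $R=y^3+z^3$. This also shows that every Galois point lies on three flex tangents. The flex tangents of $E$ are the factors of $x^3+y^3$, $y^3+z^3$, and $z^3+x^3$. These three forms have no common zero, and two factors of the same form meet at a coordinate point. So the only Galois points are $e_1,e_2,e_3$.
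\end{proof}

Thus a large closed coset has defect close to $m$, and a single new point can lower it by at most about $m/3$. Only the Fermat cubic has points that lower it at all, and it has exactly three.

\section{Proof of the classification}\label{sec:class}

We use two further results. The first is due to Raz, Sharir, and de Zeeuw~\cite[Section~6]{RSZ16}, extending work of Elekes and Szab\'o. The second is~\cite[Proposition~A.5]{GT13}.

\begin{theorem}\label{thm:rsz}
Let $C_1,C_2,C_3$ be irreducible complex plane curves of degree at most $d$, not necessarily distinct, whose union is neither a line nor a cubic. If $X_i\subset C_i$ are sets of at most $n$ points, then $X_1\times X_2\times X_3$ contains $O_d(n^{11/6})$ collinear triples of distinct points.
\end{theorem}

\begin{theorem}\label{thm:gt}
There is an absolute constant $c>0$ with the following property. Let $A_1,A_2,A_3$ be subsets of an abelian group whose cardinalities are within $K\le cm$ of $m$. Suppose that $-a-b\in A_3$ for all but $Km$ pairs $(a,b)\in A_1\times A_2$. Then there are a subgroup $H$ and elements with $a_1+a_2+a_3=0$ such that $|A_i\mathbin{\triangle}(a_i+H)|=O(K)$ for each $i$.
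\end{theorem}

To prove Theorem~\ref{thm:class}, fix $d$ and suppose that no $\epsilon$ and $n_0$ exist. There is then a sequence of counterexamples, given by point sets $P$ with $n=|P|\to\infty$ and $\Delta(P)\le0$. All but $o(n)$ points of $P$ lie on a reduced curve $C$ of the stated kind. We pass to subsequences without comment, and write $\mu_m$ for the group of $m$th roots of unity.

\begin{proposition}\label{prop:models}
In suitable coordinates, $P$ differs in $o(n)$ points from one of the following sets $Z$:
\begin{enumerate}
\item[(a)] the set of points of $P$ on one line;
\item[(b)] a closed coset on a smooth or nodal irreducible cubic;
\item[(c)] $\{(\zeta:\zeta^{-1}:1),\ (1:-\zeta:0):\zeta\in\mu_m\}$;
\item[(d)] $\{(1:-\zeta:0),\ (0:1:-\zeta),\ (-\zeta:0:1):\zeta\in\mu_m\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the set of points of $P$ that are smooth points of $C$. Deleting one point changes the defect by at most $n$, so $\Delta(X)\le o(n^2)$.

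First suppose that $C$ contains no line. Call a collinear triple in $X$ \emph{stray} if it is not contained in a single irreducible cubic component. By Theorem~\ref{thm:rsz} there are $o(n^2)$ stray triples. Every line contains at most $d$ points of $X$, and a line with four or more contains a stray triple. Hence $\sum_{r\ge4}(r-3)t_r(X)=o(n^2)$, and so $t_2(X)=o(n^2)$. A pair of points not on a common cubic component spans a two-point line or belongs to a stray triple, so there are $o(n^2)$ such pairs. The component with the most points has at least $|X|/d$ of them. It must therefore be a cubic containing all but $o(n)$ points.

We may thus assume that $\deg C\le3$. Discard the components with $o(n)$ points and redefine $C$ and $X$ accordingly, so that each component carries a fixed positive proportion of $P$. Only components of $C$ can be lines with four or more points of $X$, and again $t_2(X)=o(n^2)$. This excludes $\deg C=2$. If $\deg C=1$, we are in case~(a).

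Let $\deg C=3$, and list its components as $C_1,C_2,C_3$, repeating each according to its degree. The classical group law provides an abelian group $G$ and bijections $\psi_i$ from $G$ to the smooth points of $C$ on $C_i$, equal for equal components. They have the property that $\psi_1(a),\psi_2(b),\psi_3(c)$ form a line section exactly when $a+b+c=0$. The group is an elliptic curve if $C$ is smooth. It is $\C^*$ if $C$ is nodal, a conic with a secant, or a triangle. In all other cases it is $\C$.

Put $A_i=\psi_i^{-1}(X)$, and let $\{i,j,l\}=\{1,2,3\}$. A pair $(a,b)\in A_i\times A_j$ with $-a-b\notin A_l$ represents either a repeated point or a two-point line of $X$. So there are $o(n^2)$ such pairs. Fixing a typical $a$ shows that $|A_j|\le|A_l|+o(n)$, and hence the three sets have the same size up to $o(n)$. By Theorem~\ref{thm:gt}, they differ in $o(n)$ elements from cosets $a_i+H$ of a finite subgroup, with $a_1+a_2+a_3=0$. Cosets belonging to the same component intersect, so they coincide.

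Since $|H|\to\infty$, the group is not $\C$. If $C$ is irreducible, we obtain~(b). Otherwise $H=\mu_m$. We may take $C$ to be $(xy-z^2)z=0$ or $xyz=0$, with the maps $\psi_i$ given by the formulas in (c) or (d) for $\zeta\in\C^*$. A diagonal change of coordinates moves all three cosets to $\mu_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Put $S=P\mathbin{\triangle}Z$ and $k=|S|$. In cases (a) and (b) put $m=|Z|$, so that $k=o(m)$ in every case. We apply Lemma~\ref{lem:toggle} to each model and show that $P$ is eventually not a counterexample.

\smallskip
\emph{Case (a).} Here $\Delta(Z)=-m$, and $\delta_Z(s)=m$ for all $s\in S$. So $\Delta(P)\ge(k-1)(m-k)$. As $P$ is not collinear, this forces $k=1$, and $P$ is a near-pencil.

\smallskip
\emph{Case (b).} Let $g\le3$ be the number of exceptional points in $S$, and put $j=(3-g)+(k-g)$. By~\eqref{eq:coset} and Proposition~\ref{prop:galois},
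\[
 \Delta(P)\ge\frac{jm}3-12-kB-k^2 .
\]
If $j\ge1$, then $k\le4j$ and the right side is $j(m/3-o(m))>0$. So $k=g=3$. Then $C=E$, $S=\{e_1,e_2,e_3\}$, and $Z$ is invariant under $\sigma_1,\sigma_2,\sigma_3$. By Lemma~\ref{lem:cosets}, $P=\cE(\alpha,\tau)$.

\smallskip
\emph{Case (c).} The set $Z$ is $\A(2m,1)$, and $\Delta(Z)=0$. Apart from $z=0$, the lines through two of its points are
\begin{equation}\label{eq:chord}
 x+ab\,y=(a+b)z,\qquad a,b\in\mu_m .
\end{equation}
Such a line contains two points of $Z$ if $a=b$, and three otherwise. By~\eqref{eq:delta}, $\delta_Z(s)\ge m/2-2$ for $s\in Z$, and $\delta_Z(s)=m-1$ for the other points of $z=0$.

Now let $s=(x:y:1)\notin Z$. If $xy=1$, then $s$ lies on none of the lines~\eqref{eq:chord}. If $xy\ne1$ and $(x,y)\ne(0,0)$, then~\eqref{eq:chord} is an irreducible equation in $a,b$ with at least three terms. It does not define a translate of a subgroup of $(\C^*)^2$, so it has at most $B_0$ solutions by Theorem~\ref{thm:torsion}. In both cases $\delta_Z(s)=2m-O(1)$. For $s=e_3$ the equation is $a+b=0$. This gives $\delta_Z(e_3)=2m$ for odd $m$, and $\delta_Z(e_3)=0$ for even $m$.

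If $S$ contains $j\ge1$ points with $\delta_Z(s)\ne0$, then $k\le2j$ and $\Delta(P)\ge j(m/2-o(m))>0$. Hence either $P=\A(2m,1)$, or $m$ is even and $P=Z\cup\{e_3\}=\A(2m+1,1)$.

\smallskip
\emph{Case (d).} The lines through two points of $Z$ are the three coordinate lines and the $m^2$ three-point lines $\xi x+\eta y+z=0$ with $\xi,\eta\in\mu_m$. So $\Delta(Z)=6-3m$. By~\eqref{eq:delta},
\[
 \delta_Z(s)=\begin{cases}
 m-2&\text{if $s$ is a coordinate point},\\
 m+1&\text{if $s\in Z$},\\
 2m-1&\text{if $s$ is any other point of $xyz=0$},\\
 3m-4u_3&\text{otherwise}.
 \end{cases}
\]
In the last case $u_3\le2$. Indeed, for $s=(x:y:z)$ the number $\xi x$ must lie on two circles with the distinct centres $0$ and $-z$.

Let $\nu\ge k$ be the sum over $s\in S$ of the coefficients of $m$ in these formulas. Then
\[
 \Delta(P)=(\nu-3)m+O(k^2+1).
\]
If $\nu\ge4$, then $\nu-3\ge k/4$ and $\Delta(P)>0$. If $\nu\le2$, then $k\le2$ and $\Delta(P)<0$, as in part~(2). So let $\nu=3$. If $S$ is a single point off the coordinate lines, then $\Delta(P)=6-4u_3\ne0$, and part~(2) again applies.

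Otherwise $P$ arises by adding $v$ coordinate points, then adding $w$ other points of $xyz=0$, and then deleting $\rho$ points of $Z$, where $v+2w+\rho=3$. Each step of the first kind changes the defect by $m-2$, and a step of the second kind raises it by at least $2m-1$. A deletion raises it by $m+1$, less at most $2$ for each earlier deletion, at most $1$ for the opposite coordinate point if this was added, and at most $w$ for the other added point. Hence
\[
 \Delta(P)\ge6-2v-w+\rho\bigl(1-\min(v,1)-w\bigr)-\rho(\rho-1).
\]
For $(v,w,\rho)=(2,0,1)$, $(1,0,2)$, $(0,0,3)$, $(1,1,0)$, $(0,1,1)$, the right side is $2$, $2$, $3$, $3$, $5$, respectively. The only remaining possibility is $(3,0,0)$, which is the arrangement of $G(m,1,3)$.
\end{proof}

If the multiplicities are bounded, the linear components of a curve carry boundedly many normals and can be discarded. This gives a complex form of Melchior's inequality.

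\begin{corollary}
Fix $d$ and $M$. Every sufficiently large complex line arrangement with multiplicities at most $M$ and with normals on a curve of degree at most $d$ satisfies $\Delta\ge0$. Equality holds exactly when it is projectively equivalent to some $\cE(\alpha,\tau)$.
\end{corollary}

\section{Small members and asphericity}\label{sec:examples}

Table~\ref{tab:small} lists some small members of the family. For $\alpha=3$ and $\tau\ne0$, the coset is a single orbit of the group generated by the $\sigma_i$. Rescaling the coordinates turns it into $\{(1:\omega^i:\omega^j)\}$, which gives the Hesse arrangement. The intersection numbers for $\alpha=2\lambda$ are those of one of the computer examples of Cuntz and Geis~\cite[Section~5]{CG15}.

\begin{table}[htbp]
\centering
\small
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{@{}llrll@{}}
\toprule
$\alpha$ & $\tau$ & Lines & $(t_2,t_3,t_4,t_5)$ & Comment\\
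\midrule
$\lambda$ & any & 6 & $(5,0,0,1)$ & near-pencil\\
$3$ & zero & 12 & $(9,9,0,3)$ & $G(3,1,3)$\\
$3$ & nonzero & 12 & $(12,0,9,0)$ & Hesse arrangement\\
$2\lambda$ & any & 15 & $(14,9,9,1)$ & compare~\cite{CG15}\\
$(3+\omega)\lambda$ & any & 24 & $(23,45,18,1)$ & \\
$3\lambda$ & nonzero & 30 & $(30,81,27,0)$ & \\
$6$ & nonzero & 39 & $(39,162,36,0)$ & \\
\bottomrule
\end{tabular}
\medskip
\caption{Some small arrangements $\cE(\alpha,\tau)$.}
\label{tab:small}
\end{table}

\begin{remark}
The fields of definition have unbounded degree. Suppose that $N\ge10$ and that a projective image of $\cE(\alpha,\tau)$ has all its normals defined over a number field $K$. The cubic through the image of the coset is unique, so it is defined over $K$. With an origin in the coset, it has $N$ torsion points over $K$. Merel's theorem~\cite{Mer96} then bounds $N$ in terms of $[K:\Q]$.
\end{remark}

Deligne~\cite{Del72} proved that real simplicial arrangements are $K(\pi,1)$, and Cuntz and Geis asked whether their complex examples are~\cite[Open question~1.3]{CG15}. We do not know the answer for their examples or for the large members of our family. The next example shows that simpliciality alone is not enough. It uses the simple-triangle obstruction of Falk and Randell~\cite{FR87}.

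\begin{proposition}
There is a simplicial arrangement of $48$ lines in $\PP^2(\C)$ whose complement is not $K(\pi,1)$.
\end{proposition}

\begin{proof}
The Wiman arrangement has $45$ lines and $(t_2,t_3,t_4,t_5)=(0,120,45,36)$; see~\cite[Section~4]{BDH15}. Choose a point $q$ on no line through two of its intersection points. Join $q$ to three of the fivefold points, and rotate one of the three new lines slightly about its fivefold point. The result has
\[
 (t_2,t_3,t_4,t_5,t_6)=(123,120,45,33,3),\qquad \Delta=123-3-45-66-9=0 .
\]
Let $U$ be its complement. Take a ball about $q$ that misses the original $45$ lines. If the rotation is small enough, the part of $U$ in this ball is homotopy equivalent to the complement of three general lines in $\C^2$. Its fundamental group is $\Z^3$, generated by the three meridians. These are independent in $H_1(U)\cong\Z^{47}$, so $\pi_1(U)$ contains $\Z^3$. But $U$ is a smooth affine surface and has the homotopy type of a two-dimensional complex. If it were aspherical, $\pi_1(U)$ would have cohomological dimension at most two and could not contain $\Z^3$.
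\end{proof}

\end{document}
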